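\documentclass[10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\cnab}{\overline{\nabla}}
\newcommand{\TL}{\overline{\Delta}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cu}{\overline{\operatorname{curl}}\,}
\newcommand{\Bh}{\hat B}
\newcommand{\len}[1]{\langle #1\rangle}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}
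\newcommand{\bff}{\mathbf{f}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\dV}{\,\mathrm{d}\mathcal V}
\newcommand{\dtau}{\,\mathrm{d}\tau}

\begin{document}
\title{\textbf{Uniform Estimates and Reduced MHD Limit of Compressible Ideal MHD in a Tokamak with a Perfectly Conducting Wall}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reduced magnetohydrodynamics (MHD), derived formally by Kadomtsev--Pogutse and Strauss in the 1970s, is a basic model for the nonlinear dynamics of tokamak plasmas. The available convergence proofs concern flat domains without boundary. In this paper, we justify the model for compressible ideal MHD in a solid torus of inverse aspect ratio $\eps$, with an arbitrary smooth cross-section, a perfectly conducting wall, and any plasma beta between $\eps^2$ and $\eps$. This range contains the low-beta and the high-beta orderings of Strauss. For well-prepared data with nearly uniform density, the ideal MHD solution exists on every compact time interval on which the reduced solution is smooth, and converges at the optimal rate $\eps$. Every smooth reduced solution arises in this way. The proof adapts a structure of the Lorentz force found by Wang and Zhang for the incompressible limit, which exchanges one normal derivative for two weighted tangential derivatives. We split this structure along the magnetic field and show that, in a tokamak, the small pressure supplies the weight which the Mach number no longer provides.
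\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We consider a compressible, inviscid and perfectly conducting plasma, governed by
\begin{equation}\label{MHD}
\begin{cases}
\rho(\p_t+u\cdot\nabla)u-B\cdot\nabla B+\nabla(P+\frac12|B|^2)=0,\\
(\p_t+u\cdot\nabla)\rho+\rho\dv u=0,\\
(\p_t+u\cdot\nabla)B-B\cdot\nabla u+B\dv u=0,\qquad \dv B=0,\\
(\p_t+u\cdot\nabla)s=0.
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the magnetic field $B$, the density $\rho>0$ and a function $s>0$ of the entropy. The pressure $P$ is a constant multiple of $s\rho^\gamma$, where $\gamma\ge1$ is fixed.

\subsection{Mathematical formulation of the tokamak problem}
Let $\DD\subset\mathbb R^2$ be a bounded connected open set with smooth boundary, and let $\Om:=\DD\times(\mathbb R/2\pi\mathbb Z)$. For small $\eps>0$, the plasma fills the solid torus
\[
\big\{\big((\eps^{-1}+x_1)\cos z,\ (\eps^{-1}+x_1)\sin z,\ x_2\big):(x,z)\in\Om\big\}.
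\]
Let $e_1,e_2,e_3$ be the unit vectors in the directions of increasing $x_1,x_2,z$, and set $h:=1+\eps x_1$. We write $X=(\bar X,X_3)$ for the components of a vector in this frame. The tokamak ordering is
\begin{equation}\label{ordering}
B=\frac{e_3}{\eps h}+b,\qquad P=\frac{\beta}{\eps^2}\,p,\qquad p:=s\rho^\gamma,\qquad \eps^2\le\beta\le\eps,
\end{equation}
where $u,b,\rho,s$ are of size one. The field $e_3/(\eps h)$ is the vacuum field of the toroidal coils. The parameter $\beta$ is the size of the ratio between the gas pressure and the magnetic pressure. One unit of time is the time in which an Alfv\'en wave advances one radian around the torus. We use the abbreviations
\[
\lam:=\beta/\eps\in[\eps,1],\qquad \delta:=\sqrt\beta\in[\eps,\sqrt\eps].
\]

The wall is rigid and perfectly conducting. With $n$ the outward normal of $\p\DD$, this means
\begin{equation}\label{wall}
\bar u\cdot n=\bar b\cdot n=0\quad\text{on }\p\Om.
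\end{equation}
We call the data $(u_0,b_0,\rho_0,s_0)$ \emph{compatible up to order $M-1$} if
\begin{equation}\label{comp}
\dv b_0=0\text{ in }\Om,\qquad \bar b_0\cdot n=0\quad\text{and}\quad\p_t^j\bar u|_{t=0}\cdot n=0\ \text{ on }\p\Om\quad(0\le j\le M-1),
\end{equation}
where the time derivatives are computed from \eqref{MHD}.

\subsection{Reformulation in a fixed domain}
\subsubsection{Toroidal coordinates}
From now on, differential operators act on the components in the frame $e_1,e_2,e_3$. We put $\cnab:=(\p_1,\p_2)$ and
\[
\nabla:=(\p_1,\p_2,\eps h^{-1}\p_z),\qquad \dv X=\cnab\cdot\bar X+\eps h^{-1}(\p_zX_3+X_1),
\]
\[
D_t:=\p_t+u\cdot\nabla,\qquad \Bh:=\eps B=h^{-1}e_3+\eps b,\qquad L:=B\cdot\nabla=\bar b\cdot\cnab+h^{-1}\Bh_3\p_z .
\]
The covariant derivative of $X$ along $u$ is $u\cdot\nabla X+\eps h^{-1}u_3RX$, where $RX:=X_1e_3-X_3e_1$. Let $\ell:=\log\rho$, and let
\begin{equation}\label{q}
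q:=\eps\Big(P+\frac{|B|^2}2-\frac1{2\eps^2h^2}\Big)=\lam p+h^{-1}b_3+\frac\eps2|b|^2 .
\end{equation}
The vacuum field exerts no Lorentz force on itself, so \eqref{MHD} becomes
\begin{equation}\label{MHD1}
\begin{cases}
\rho D_tu-Lb+\eps^{-1}\nabla q=F:=-h^{-2}(b_1e_3+b_3e_1)+h^{-1}\Bh_3Rb-\eps h^{-1}\rho u_3Ru,\\
D_tb-Lu+\eps^{-1}\Bh\dv u=G:=h^{-2}(u_1e_3+u_3e_1)+h^{-1}\Bh_3Ru-\eps h^{-1}u_3Rb,\\
D_t\ell+\dv u=0,\qquad D_ts=0,\qquad \dv b=0.
\end{cases}
\end{equation}
At $\eps=0$ we have $F=-2b_3e_1$ and $G=2u_1e_3$. With $\mathrm d\mathcal V:=h\,\mathrm dx\,\mathrm dz$, the conditions \eqref{wall} and $\dv B=0$ give
\begin{equation}\label{IBP}
\int_\Om Lf\dV=0,\qquad \frac{\mathrm d}{\mathrm dt}\int_\Om f\dV=\int_\Om(D_tf+f\dv u)\dV .
\end{equation}
The operators $D_t$ and $\rho^{-1}L$ commute, because $B/\rho$ is frozen into the flow. Hence
\begin{equation}\label{theta}
\theta:=\rho^{-1}Ls\qquad\text{satisfies}\qquad D_t\theta=0.
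\end{equation}

\subsubsection{The reduced equations}
Let $\lam_0\in[0,1]$, $D^0:=\p_t+\bar u^0\cdot\cnab$ and $L^0:=\p_z+\bar b^0\cdot\cnab$. The reduced MHD system in $\Om$ is
\begin{equation}\label{RMHD}
\begin{cases}
D^0\bar u^0+\cnab\Pi=L^0\bar b^0+2\lam_0s^0e_1,\qquad D^0\bar b^0=L^0\bar u^0,\qquad D^0s^0=0,\\
\cnab\cdot\bar u^0=\cnab\cdot\bar b^0=0,\qquad\qquad \bar u^0\cdot n=\bar b^0\cdot n=0\ \text{ on }\p\Om.
\end{cases}
\end{equation}
If $\DD$ is simply connected, we may write $\bar u^0=\cnab^\perp\phi$ and $\bar b^0=\cnab^\perp\psi$, where $\cnab^\perp:=(-\p_2,\p_1)$ and $\phi=\psi=0$ on $\p\Om$. Then \eqref{RMHD} takes the familiar form
\[
D^0\TL\phi=L^0\TL\psi-2\lam_0\p_2s^0,\qquad D^0\psi=\p_z\phi,\qquad D^0s^0=0.
\]
The choices $(\beta,\lam_0)=(\eps^2,0)$ and $(\beta,\lam_0)=(\eps,1)$ give the low-beta model \cite{KP,Strauss76} and the high-beta model \cite{Strauss77}. The term containing $\lam_0$ is the force due to the toroidal curvature.

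The mean $\mu(z):=|\DD|^{-1}\int_\DD s^0\,\mathrm dx$ does not depend on $t$. The toroidal components and the density fluctuation $r^0$ are passive, and are determined by
\begin{equation}\label{passive}
b_3^0=\lam_0(\mu-s^0),\qquad D^0u_3^0=-\lam_0L^0s^0,\qquad D^0r^0=-L^0u_3^0-2u_1^0 .
\end{equation}
By a \emph{smooth reduced solution} on $[0,T]$ we mean a solution $(u^0,b^0,s^0,r^0,\Pi)$ of \eqref{RMHD}--\eqref{passive} in $C^\infty([0,T]\times\overline\Om)$. The initial values of $u_3^0$ and $r^0$ are arbitrary.

\subsection{History and background}
\subsubsection{An overview of previous results}
System \eqref{RMHD} was obtained by formal expansion in \cite{KP,Strauss76,Strauss77}. It removes the fast magnetosonic waves, whose frequency is of order $\eps^{-1}$, and its descendants underlie widely used simulation codes. Algebraic derivations and energy identities for such models are found in \cite{DS,FHLS}.

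The first convergence theorem is due to Guillard \cite{Guillard}. He replaces the torus by a straight periodic cylinder and considers a barotropic gas whose background pressure is comparable to the magnetic pressure, that is, $\beta\sim1$. In that case the Klainerman--Majda theory \cite{KM} for problems without boundary applies to well-prepared data. Besse--Cheverry \cite{BC} justified an anisotropic limit for global weak solutions of dissipative compressible MHD, in a periodic domain and in the whole space. Their limit system retains compressible features along the field. Neither work contains a wall or the curvature force.

A wall changes the problem even for fixed $\eps$. Since $B$ is tangent to it, the linearized equations are ill-posed in standard Sobolev spaces \cite{OS}. Local existence \cite{YM,Secchi95,Secchi96} is known in the anisotropic spaces of Chen \cite{Chen}, where a normal derivative counts twice. The div-curl method used for singular limits of the Euler equations \cite{Schochet} therefore does not apply directly.

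For the low Mach number limit, this obstruction was removed by Wang--Zhang \cite{WZ} and, for current-vortex sheets, by Zhang \cite{Zhang}. They observed that the Lorentz force allows one to exchange a normal derivative in the vorticity equation for two tangential derivatives multiplied by the square of the Mach number. Ill-prepared data in a half-space were treated by Secchi \cite{Secchi24} and Ju--Wang--Zhang \cite{JWZ}. In all these works the magnetic field stays bounded and the limit is three-dimensional incompressible MHD.

\subsubsection{Our goals}
We justify \eqref{RMHD} in the presence of the wall, the toroidal curvature and the small beta in \eqref{ordering}. To our knowledge, no convergence theorem was available in this setting. The weighted exchange of derivatives in \cite{WZ,Zhang} is our starting point. Section \ref{strategy} explains why it has to be modified.

\subsection{Main results}
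\subsubsection{Anisotropic Sobolev spaces}
Let $d\in C^\infty(\overline\DD)$ be positive in $\DD$ and equal to the distance to $\p\DD$ near $\p\DD$. We use the tangential vector fields
\[
Z_0:=\p_t,\quad Z_1:=\p_z,\quad Z_2:=\cnab^\perp d\cdot\cnab,\quad Z_3:=d\,\p_1,\quad Z_4:=d\,\p_2 .
\]
A \emph{letter} is one of $\p_1,\p_2,\p_z$, which have weight $2$, or one of $\eps Z_0,\dots,\eps Z_4$, which have weight $1$. A \emph{word} $\TT$ is a possibly empty product of letters, and $\len\TT$ is the sum of their weights. A word is \emph{tangential} if it does not contain the letters $\p_1,\p_2$. At each time we define
\begin{equation}\label{norm}
\|f\|_k^2:=\sum_{\len\TT\le k}\|\TT f\|_{L^2(\Om)}^2 .
\end{equation}
Thus $\|f\|_{2m}$ controls $\eps^{2l}Z^{2l}f$ in $H^{m-l}(\Om)$ for $0\le l\le m$, as in the energy of \cite{Zhang}. For fixed $\eps$, \eqref{norm} is equivalent to the usual space-time $H^k_*$ norm.

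\subsubsection{Main result 1: Uniform existence and the reduced MHD limit}
\begin{thm}[\textbf{Uniform existence and convergence}]\label{main}
Let $M\ge12$ be an integer and let $A\ge1$, $T>0$. Consider a smooth reduced solution on $[0,T]$ with $s^0\ge A^{-1}$. There exist $\eps_0,C>0$, depending only on $\DD,\gamma,M,A,T$ and on bounds for finitely many derivatives of the reduced solution, with the following property.

Let $0<\eps\le\eps_0$, $\eps^2\le\beta\le\eps$ and $|\beta/\eps-\lam_0|\le A\eps$. Let the data be compatible up to order $M-1$ and satisfy
\begin{equation}\label{data}
\big\|(u_0,b_0,s_0)-(u^0,b^0,s^0)|_{t=0}\big\|_{H^{M+1}(\Om)}+\big\|\eps^{-1}\log\rho_0-r^0|_{t=0}\big\|_{H^{M+1}(\Om)}\le A\eps .
\end{equation}
Then \eqref{MHD}--\eqref{wall} has a unique solution on $[0,T]$ in the class of Proposition \ref{LWP}, and
\begin{equation}\label{rate}
\sup_{0\le t\le T}\big\|(u-u^0,\ b-b^0,\ s-s^0,\ \rho-1)\big\|_M\le C\eps .
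\end{equation}
In particular, the solution converges at the rate $\eps$ in $C([0,T];H^{\lfloor M/2\rfloor}(\Om))$.
\end{thm}

\begin{rmk}[Lifespan]
Neither $T$ nor the reduced solution is assumed to be small. The reduced solution is taken as given. In the variables $\bar u^0\pm\bar b^0$, system \eqref{RMHD} has the same form as incompressible ideal MHD, whose local theory is in \cite{Secchi93}; we do not use that theory.
\end{rmk}

\begin{rmk}[Preparation of the data]
Condition \eqref{data} is preparation to first order only. It allows fast waves of amplitude $\eps$, so $\p_t^2u$ may be of size $\eps^{-1}$.
\end{rmk}

\begin{rmk}[Scope]
The density is uniform to leading order, while the pressure and the entropy may vary by amounts comparable to their size. We do not treat density variations of size one, fast waves of amplitude one, or the regime $\beta\sim1$ of \cite{Guillard}.
\end{rmk}

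\subsubsection{Main result 2: Realization of reduced solutions and optimality}
\begin{thm}[\textbf{Realization and optimality of the rate}]\label{main2}
Let $M$, $A$ and the reduced solution be as in Theorem \ref{main}.
\begin{enumerate}
\item[a.] There is a constant $A'$ such that, for all small $\eps$ and all $\beta$ as in Theorem \ref{main}, there exist smooth data which are compatible up to order $M-1$ and satisfy \eqref{data} with $A'$ in place of $A$. Hence the reduced solution is a limit of exact solutions of \eqref{MHD}--\eqref{wall}.
\item[b.] If $u_1^0+\bar b^0\cdot\cnab u_3^0\not\equiv0$, then every family of solutions given by Theorem \ref{main} satisfies
\[
\liminf_{\eps\to0}\eps^{-1}\|\bar u-\bar u^0\|_{L^2((0,T)\times\Om)}>0 .
\]
\end{enumerate}
\end{thm}

\noindent\textbf{List of Notations:}
\begin{itemize}
\item $\p$ is any of $\p_1,\p_2,\p_z$; $Z$ is any of the $Z_i$; $X$ is a letter, unless stated otherwise; $Y$ is $D_t$ or $L$.
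\item $\TL:=\p_1^2+\p_2^2$ and $\cu\bar v:=\p_1v_2-\p_2v_1$. We write $\nabla\times v$ for the formal cross product of $\nabla$ with $v$.
\item Constants in $\lesssim$ have the dependence stated in Theorem \ref{main}. They never depend on $\eps$ or $\beta$.
\item Norms with a negative index are zero.
\end{itemize}

\section{Strategy of the proof}\label{strategy}
We write the solution as a corrected reduced solution plus $\eps W$, and bound $W$ uniformly in the norm \eqref{norm}.

\subsection{The structure of the Lorentz force under the tokamak ordering}
Taking the curl of the induction equation produces the term $B\times\nabla\dv u$. In \cite{WZ,Zhang}, the continuity and momentum equations turn it into an energy term plus $(\gamma P)^{-1}\rho B\times D_t^2u$. When $B$ is bounded, the coefficient of $D_t^2u$ is of the order of the squared Mach number. Under \eqref{ordering} it is of size $\eps/\beta\ge1$, so the weight is lost.

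We therefore split the computation along $B$. The components of the vorticity and of the current parallel to $B$ solve an Alfv\'en system with no loss of derivatives, because $B\cdot(B\times\nabla\dv u)=0$. The gradients of the parallel velocity and of a modified density solve a slow-wave system. Its only dangerous source is $\beta L\cnab q$, and the momentum equation gives, up to harmless terms,
\[
\beta L\cnab q=-\lam\,\eps L\big(\rho\,\eps D_t\bar u-\eps L\bar b\big).
\]
Since $\lam\le1$, one normal derivative is again exchanged for two tangential derivatives with the weight $\eps^2$. For a uniform background, this splitting into wave families is classical \cite{Lighthill}.

\subsection{The pressure and the slow wave}
At high beta, the variations of $P$ have size $\eps^{-1}$, which is too large for the usual symmetrizer. We keep $q$ as an unknown tied to the others by an algebraic relation, and move the entropy part of $q$ into the magnetic field by a good unknown, in the spirit of Alinhac \cite{Alinhac}. This requires $Ls$ to be as regular as $s$, which follows from \eqref{theta}. We take that observation from \cite{JWZ}.

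The slow wave has speed of order $\delta$, so the energy controls the density fluctuation only with the weight $\delta$. We recover an unweighted bound at a lower order from the toroidal induction equation.

\subsection{The curved wall and the lifespan}
Derivatives along the wall do not commute with the large operator. We apply them to vectors as Lie derivatives. This preserves \eqref{wall} and commutes with the divergence up to harmless terms. The estimates are then closed at the three orders $M-2$, $M-1$, $M$. The first is linear, and each of the others is linear once the preceding one is known. This gives the whole interval $[0,T]$.

\section{The approximate solution and the error system}
\subsection{The approximate solution}
In this subsection, $O(\eps^k)$ denotes a smooth function whose derivatives, up to any fixed order, are bounded by $C\eps^k$. For each $(t,z)$, let $\eta$ be the solution with mean zero of
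\[
\TL\eta=\bar b^0\cdot\cnab u_3^0+u_1^0\ \text{ in }\DD,\qquad \p_n\eta=0\ \text{ on }\p\DD .
\]
The right side has mean zero, since $\bar b^0$ and $\bar u^0$ are divergence free and tangent to $\p\DD$. Let $V:=(u,b,\ell,s,\theta)$, and define $V^a$ by
\begin{gather*}
u^a:=(\bar u^0+\eps\cnab\eta,\ u_3^0),\qquad \bar b^a:=\bar b^0,\qquad \ell^a:=\eps r^0,\qquad s^a:=s^0,\qquad\theta^a:=L^0s^0,\\
b_3^a:=h\Big(\lam\mu+\eps\widetilde\Pi-\lam s^0e^{\gamma\eps r^0}-\frac\eps2|b^0|^2\Big),\qquad \widetilde\Pi:=\Pi-2\lam_0\mu x_1+c(t,z).
\end{gather*}
We choose $c$ so that $\int_\DD b_3^a\,\mathrm dx=0$. Then $c=O(1)$, because $\mu-s^0$ has mean zero. Let $q^a$ be given by \eqref{q} at $V=V^a$.

\begin{lem}\label{approx}
The function $V^a$ satisfies \eqref{wall} exactly. It satisfies the equations in \eqref{MHD1} and \eqref{theta} up to errors $O(\eps)$, and the equation for $\ell$ up to an error $O(\eps^2)$. Moreover $\eps^{-1}\nabla q^a$ and $\eps^{-1}\dv u^a$ are $O(1)$.
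\end{lem}
\begin{proof}
Since $|\lam-\lam_0|\le A\eps$, we have $b^a=b^0+O(\eps)$, and
\[
q^a=\lam\mu+\eps\widetilde\Pi+O(\eps^2),\qquad \eps^{-1}\dv u^a=L^0u_3^0+2u_1^0+O(\eps).
\]
Up to $O(\eps)$, the poloidal and toroidal errors in the momentum equation are
\[
D^0\bar u^0-L^0\bar b^0+\cnab\widetilde\Pi+2b_3^0e_1\qquad\text{and}\qquad D^0u_3^0-L^0b_3^0+\lam_0\p_z\mu .
\]
Both vanish by \eqref{RMHD} and \eqref{passive}. The errors in the induction equation are $D^0\bar b^0-L^0\bar u^0=0$ and $D^0b_3^0=0$, again up to $O(\eps)$. The error in the equation for $\ell$ is $\eps(D^0r^0+L^0u_3^0+2u_1^0)+O(\eps^2)=O(\eps^2)$. Finally, $[D^0,L^0]=0$ gives $D^0\theta^a=0$. The remaining claims are immediate.
\end{proof}

\subsection{The error system}
For fixed parameters we use the following known result.

\begin{prop}[Local theory, \cite{YM,Secchi95,Secchi96}]\label{LWP}
Fix $\eps,\beta$ and $M\ge8$. Let the data belong to $H^M(\Om)$, be compatible up to order $M-1$, and satisfy $\rho_0,s_0>0$ in $\overline\Om$. Then \eqref{MHD}--\eqref{wall} has a unique maximal solution, defined on an interval $[0,T^*)$, with $\TT(u,b,\rho,s)\in C([0,T^*);L^2(\Om))$ for all $\len\TT\le M$. The solution can be continued as long as $\|(u,b,\rho,s)\|_M$ stays bounded and $\rho,s$ stay bounded away from zero.
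\end{prop}

Under \eqref{data} we have $\theta|_{t=0}\in H^M(\Om)$. So $\theta$, which solves a linear transport equation along a field tangent to the wall, belongs to the same class. We define $W:=(u',b',y,s',\theta')$ and $q'$ by
\begin{equation}\label{W}
V-V^a=\eps\Big(u',\ b',\ \frac\eps\delta\,y,\ s',\ \theta'\Big),\qquad q-q^a=\eps q',\qquad N_k(t):=\|W(t)\|_k .
\end{equation}
Recall that $\eps/\delta\le1$. From now on, $\rho,p,\Bh,D_t,L$ are always formed from the exact solution.

We write $\Phi$ for any smooth, possibly matrix-valued, function of $(t,x,z,V)$ whose derivatives are bounded uniformly in $\eps,\beta$ for $V$ near $V^a$. We write $\sss$ for any expression of the form $\Phi+\Phi W$.

If $\Psi$ is a function of type $\Phi$ with $\Psi|_{V=V^a}=O(\eps)$, then $\eps^{-1}\Psi$ is of type $\sss$ by Taylor's formula. Apply this to $\Psi=\rho D_tu^a-Lb^a+\eps^{-1}\nabla q^a-F$ and to its analogues for the other equations. For the continuity equation, take $\Psi=\eps^{-1}(D_t\ell^a+\dv u^a)$. Lemma \ref{approx} then gives
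\begin{equation}\label{error}
\begin{cases}
\rho D_tu'-Lb'+\eps^{-1}\nabla q'=\sss,\\
D_tb'-Lu'+\eps^{-1}\Bh\dv u'=\sss,\\
D_ty+\delta\eps^{-1}\dv u'=\sss,\\
D_ts'=\sss,\qquad D_t\theta'=\sss,\qquad Ls'=\eps^{-1}(\rho\theta-Ls^0)=\sss,\\
\dv b'=-\eps^{-1}\dv b^a=O(1),\qquad \bar u'\cdot n=\bar b'\cdot n=0\ \text{ on }\p\Om .
\end{cases}
\end{equation}

By \eqref{q} we have $q'=\Phi W$. We also need the derivatives of $q'$ more precisely. For any vector field $X$,
\[
Xq=\Bh\cdot Xb+\lam\rho^\gamma Xs+\gamma\lam pX\ell+b_3X(h^{-1}).
\]
Subtract the same formula for $q^a$, and use $\Bh-\eps B^a=\eps^2b'$, $\ell^a=\eps r^0$ and $\lam\eps/\delta=\delta$. For $X\in\{\p,Z,D_t,L\}$ we obtain
\begin{equation}\label{Xq}
Xq'=\Bh\cdot Xb'+\gamma\delta p\,Xy+\lam\rho^\gamma Xs'+\eps\Phi W+\delta\Phi y .
\end{equation}

Finally, \eqref{data} gives $\|W(0)\|_{H^M}\lesssim1$. By \eqref{error} and \eqref{Xq}, $\eps\p_tW$ is a sum of terms $\Phi\,\p W$ and $\sss$. Induction on $j$ and the Sobolev product rules give $\|(\eps\p_t)^jW(0)\|_{H^{M-j}}\lesssim1$ for $j\le M$. Hence
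\begin{equation}\label{N0}
N_M(0)\lesssim1 .
\end{equation}

\section{Uniform estimates of the error system}\label{sect uniform}
Throughout this section we work on an interval $[0,T_1]\subset[0,T]\cap[0,T^*)$ on which
\begin{equation}\label{boot}
N_M(t)\le\eps^{-1/2}.
\end{equation}
Our aim is the following proposition.

\begin{prop}\label{uniform}
There is a constant $C_*$, independent of $\eps,\beta,T_1$, such that $N_M\le C_*$ on $[0,T_1]$ whenever $\eps$ is small enough and \eqref{boot} holds.
\end{prop}

\begin{rmk}[Justification of the energy inequalities]
For solutions in the class of Proposition \ref{LWP}, the differentiated equations below hold in the sense of distributions. Each energy inequality is applied to an $L^2$ solution of a symmetric hyperbolic system with Lipschitz coefficients. Its boundary matrix either vanishes or has constant rank two, in the latter case with the conservative condition $\bar\bu\cdot n=0$. Such solutions are strong solutions \cite{Rauch}, so we may compute as if they were smooth.
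\end{rmk}

\subsection{Estimates of the coefficients}
By \eqref{boot}, we have $|V-V^a|\lesssim\sqrt\eps$ and $\|V\|_M\lesssim1$. Lemma \ref{calc}(a) gives
\[
\|\Phi\|_M\lesssim1,\qquad\|\Phi f\|_j\lesssim\|f\|_j,\qquad\|\sss\|_j\lesssim1+N_j\qquad(j\le M).
\]
The functions $\rho$, $p$, $|\Bh|$ and $\Bh_3$ are bounded above and below.

\begin{lem}\label{coef}
Let $r:=\ell/\eps$. For $j\le M$ the following estimates hold, where the minima are read as $\|f\|_M$ if $j=M$.
\begin{enumerate}
\item[(a)] $\|\eps Yf\|_{j-1}\lesssim\|f\|_j$, and $\|Y\Bh\|_{M-1}+\delta\|Z\Phi\|_{M-1}+\delta\|Y\Phi\|_{M-1}\lesssim1$.
\item[(b)] $\|[X,Y]f\|_{j-\len X}\lesssim\|f\|_j+N_7\min\{\|f\|_j,\eps\|f\|_{j+1}\}$.
\item[(c)] $\|f(t)\|_j\lesssim\|f(0)\|_j+\int_0^t\big(\|D_tf\|_j+\|f\|_j+N_7\min\{\|f\|_j,\eps\|f\|_{j+1}\}\big)\dtau$.
\item[(d)] $\|r\|_j\lesssim1+N_j$ and $\|r\|_{M-2}\lesssim1$.
\end{enumerate}
\end{lem}
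\begin{proof}
Write $Y=Y^t\p_t+\bar Y\cdot\cnab+Y^z\p_z$. Here $Y^t\in\{0,1\}$, the field $\bar Y\in\{\bar u,\bar b\}$ is tangent to $\p\DD$, and $Y^z\in\{\eps h^{-1}u_3,\ h^{-2}+\eps h^{-1}b_3\}$.

(a) The first bound is Lemma \ref{calc}(c) with $a=\bar Y$. It gives the bound for $Y\Bh=Y(h^{-1})e_3+\eps Yb$. By \eqref{W}, $Z\Phi=\Phi+\Phi\,\eps ZW$ and $Y\Phi=\Phi+\Phi\,\eps YW$. The norms $\|\cdot\|_{M-1}$ of these functions are $\lesssim1+N_M\lesssim\eps^{-1/2}\le\delta^{-1}$.

(b) If $X=\p$, then $[X,Y]=(X\bar Y)\cdot\cnab+(XY^z)\p_z$, and the coefficients are bounded in $\|\cdot\|_{M-2}$. If $X=\eps Z$, then
\[
[X,Y]=\eps a\cdot\cnab+(ZY^z)\,\eps\p_z,\qquad a:=[Z,\bar Y].
\]
The field $a$ is tangent to $\p\DD$, with $\|a\|_6\lesssim1+N_7$ and $\eps\|a\|_{M-1}\lesssim1$. Also $\|ZY^z\|_{M-1}\lesssim1$. Apply Lemma \ref{calc}(a) and (c).

(c) The commutator $[\TT,D_t]$ is a sum of terms $\TT'[X,D_t]\TT''$. Use (b), \eqref{IBP} and $\|\dv u\|_{L^\infty}\lesssim1$.

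(d) The first bound follows from $r=r^0+(\eps/\delta)y$. Since $\dv u=-\eps D_tr$, the toroidal induction equation reads $D_tb_3-Lu_3-\Bh_3D_tr=G_3$. Hence $f:=r-b_3/\Bh_3$ satisfies
\[
D_tf=-\Bh_3^{-1}(Lu_3+G_3)-b_3D_t(\Bh_3^{-1}),\qquad\|D_tf\|_{M-2}\lesssim1 .
\]
Moreover $\eps N_7\|f\|_{M-1}\lesssim\eps(1+N_M)^2\lesssim1$. Now (c), \eqref{N0} and Gr\"onwall's inequality give $\|f\|_{M-2}\lesssim1$.
\end{proof}

In the rest of this section, $k\in\{M-2,M-1,M\}$, and
\[
\RR_{M-2}:=1+N_{M-2},\qquad \RR_k:=(1+N_{k-1})(1+N_k)\quad(k=M-1,M).
\]
Let $j\le k$. Suppose that $\|f\|_j\lesssim N_k$ and, in case $k<M$, that $\|f\|_{j+1}\lesssim N_{k+1}$. Then
\begin{equation}\label{comm}
\|[X,Y]f\|_{j-\len X}\lesssim\RR_k .
\end{equation}
Indeed, the last term in Lemma \ref{coef}(b) is $\lesssim\eps N_M^2\le1$ if $k<M$, and is $\lesssim N_{M-1}N_M$ if $k=M$. In the same way, Lemma \ref{coef}(c), \eqref{error} and \eqref{N0} give
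\begin{equation}\label{entropy}
\|(s',\theta')(t)\|_k\lesssim1+\int_0^t\RR_k\dtau .
\end{equation}

\subsection{Reformulation of the differentiated system}
A letter $X$ acts on the vectors $u',b'$ as $\XX:=X+\eps E$. Here $E=0$, unless $X=\eps Z_i$ with $i\in\{2,3,4\}$, in which case $Ev:=-(\bar v\cdot\cnab Z_i,0)$. In that case $\XX\bar v=\eps[Z_i,\bar v]$ is a Lie bracket. Therefore tangential words preserve the condition $\bar v\cdot n=0$, and
\begin{equation}\label{Lie}
X(\cnab\cdot\bar v)-\cnab\cdot(\XX\bar v)=\eps\,\bar v\cdot\cnab(\cnab\cdot Z_i).
\end{equation}
For the other letters the left side of \eqref{Lie} vanishes. This convention changes $\TT v$ by at most $C\eps\|v\|_{\len\TT}$ in $L^2$.

For $\UU=(\bu,\bb,\by)$ and $\bq$, we consider the linear system
\begin{equation}\label{lin}
\begin{cases}
\rho D_t\bu-L\bb+\eps^{-1}\nabla\bq=\bff^u,\\
D_t\bb-L\bu+\eps^{-1}\Bh\dv\bu=\bff^b,\\
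D_t\by+\delta\eps^{-1}\dv\bu=\bff^y,\\
\bq-\Bh\cdot\bb-\gamma\delta p\,\by=\be .
\end{cases}
\end{equation}
We put $\bff:=(\bff^u,\bff^b,\bff^y)$ and measure the sources by $|S|_j:=\|(\bff,\be,D_t\be,L\be)\|_j$. The first two equations and Lemma \ref{coef}(a) give
\begin{equation}\label{fast}
\|\nabla\bq\|_{j-1}+\|\dv\bu\|_{j-1}\lesssim\|\UU\|_j+\eps\|\bff\|_{j-1}.
\end{equation}

\begin{lem}\label{diff}
Let $\len\TT\le k$ and $j:=k-\len\TT$. Then $(\UU,\bq):=\TT(u',b',y,q')$ solves \eqref{lin} with
\[
\|(\UU,\bq,\be)\|_j\lesssim N_k,\qquad\|\bff\|_j\lesssim\RR_k .
\]
Moreover, $|S|_j\lesssim\RR_k$ if $\TT$ is not empty, and $|S|_2\lesssim\RR_k$ if $\TT$ is empty.
\end{lem}
\begin{proof}
The first bound follows from $q'=\Phi W$. It also holds with $(j+1,k+1)$ in place of $(j,k)$ if $k<M$. So \eqref{comm} applies to $\UU$ and to $\be$. For the other bounds we use induction on the number of letters. We pass from $\TT$ to $X\TT$, where $\len X\le j$, and estimate the new sources in $\|\cdot\|_{j-\len X}$.

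\emph{Step 1: The evolution equations.} For the empty word, $\bff=\sss$ by \eqref{error}. The sources for $X\TT$ are
\begin{align*}
&\XX\bff^u-(X\rho)D_t\bu-\rho[\XX,D_t]\bu+[\XX,L]\bb-\eps^{-1}(\XX\nabla\bq-\nabla X\bq),\\
&\XX\bff^b-[\XX,D_t]\bb+[\XX,L]\bu-\eps^{-1}(\XX\Bh)\dv\bu-\eps^{-1}\Bh\,(X\dv\bu-\dv\XX\bu),\\
&X\bff^y-[X,D_t]\by-\delta\eps^{-1}(X\dv\bu-\dv\XX\bu).
\end{align*}
Since $[\XX,Y]=[X,Y]-\eps YE$, the commutators with $D_t$ and $L$ are bounded by \eqref{comm}. Direct computation with \eqref{Lie} and $\p_1h=\eps$ gives
\[
\eps^{-1}(\XX\nabla\bq-\nabla X\bq)=\Phi\nabla\bq,\qquad\eps^{-1}(X\dv\bu-\dv\XX\bu)=\Phi\bu+\Phi\,\eps\p_z\bu,\qquad\eps^{-1}\XX\Bh=\Phi+\XX b .
\]
We have $\|\XX b\|_{M-\len X}\lesssim1$. So all the terms containing $\eps^{-1}$ are $\lesssim\RR_k$, by \eqref{fast}.

It remains to bound $(X\rho)D_t\bu=\rho\,(Xr)\,\eps D_t\bu$. If $k=M-2$, then Lemma \ref{calc}(a) and Lemma \ref{coef}(d) bound it by $\|r\|_{M-2}\|\bu\|_j\lesssim N_k$. If $k\ge M-1$, we use Lemma \ref{calc}(b) with $K=k-\len X\ge9$ and obtain the bound
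\[
\|Xr\|_{L^\infty}\|\bu\|_j+\|r\|_k\|\bu\|_{j-1}\lesssim N_k+(1+N_k)N_{k-1}\lesssim\RR_k .
\]

\emph{Step 2: The algebraic relation for words with at most one letter.} For the empty word, \eqref{Xq} with $X=Y$ gives
\[
Y\be=\lam\rho^\gamma Ys'+\eps\Phi W+\delta\Phi y-(Y\Bh)\cdot b'-\gamma\delta(Yp)y .
\]
Thus $\|Y\be\|_2\lesssim1+N_2$, by \eqref{error} and Lemma \ref{coef}(a).

For a single letter $X$, \eqref{Xq} gives
\[
\be=\lam\rho^\gamma Xs'+\eps\Phi W+\delta\Phi y,
\]
where the last term is present only if $X=\p$. We bound $Y\be$ in $\|\cdot\|_{k-\len X}$. First,
\[
Y(\lam\rho^\gamma Xs')=\gamma\rho^\gamma(\lam Y\ell)Xs'+\lam\rho^\gamma\big(XYs'-[X,Y]s'\big).
\]
Here $Ys'=\sss$, and $\lam Y\ell=\beta Yr^0+\delta\,\eps Yy$ is bounded in $\|\cdot\|_{M-1}$ by \eqref{boot}. So this term is $\lesssim\RR_k$. Next, $\|\eps Y(\Phi W)\|_{k-1}\lesssim N_k$. Finally,
\[
Y(\delta\Phi y)=(\delta Y\Phi)y+\Phi\,\delta Yy,\qquad\delta D_ty=\sss-\lam\dv u',
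\]
and $L$ contains only spatial derivatives. Hence $\|Y(\delta\Phi y)\|_{k-2}\lesssim1+N_k$.

\emph{Step 3: The algebraic relation for longer words.} Now $\TT$ is not empty, so $j\le M-1$. The new remainder is $X\be+\be'$, where
\[
\be'=(X\Bh)\cdot\bb-\eps\Bh\cdot E\bb+\gamma\delta(Xp)\by .
\]
The term $YX\be=XY\be-[X,Y]\be$ is controlled by the induction hypothesis and \eqref{comm}.

If $X=\eps Z$, then $\be'=\eps\Psi\cdot\UU$ with $\|\Psi\|_{M-1}\lesssim1$, because $\|\delta Zp\|_{M-1}\lesssim1$. Thus $\|Y\be'\|_{j-1}\lesssim\|\Psi\cdot\UU\|_j\lesssim N_k$.

If $X=\p$, then $\be'=\eps\Psi\cdot\bb+\gamma\delta(\p p)\by$ with $\|\Psi\|_{M-2}\lesssim1$. The first part gives $\|\eps Y(\Psi\cdot\bb)\|_{j-2}\lesssim\|\Psi\cdot\bb\|_{j-1}\lesssim N_k$. For the second part, Lemma \ref{coef}(a) and (b) give $\|\delta Y\p p\|_{M-3}\lesssim1$, and we have $j-2\le M-3$. Also $\delta D_t\by=\delta\bff^y-\lam\dv\bu$. So $\|Y(\delta(\p p)\by)\|_{j-2}\lesssim\RR_k$.
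\end{proof}

In the next two subsections we use the good unknown
\begin{equation}\label{good}
\bc:=\bb+\be\,\Bh/|\Bh|^2,\qquad\text{for which}\qquad\bq=\Bh\cdot\bc+\gamma\delta p\,\by .
\end{equation}
Then $(\bu,\bc,\by,\bq)$ solves \eqref{lin} with $\be=0$, and with the sources
\[
\tilde\bff:=\big(\bff^u-L(\be\Bh/|\Bh|^2),\ \ \bff^b+D_t(\be\Bh/|\Bh|^2),\ \ \bff^y\big).
\]
By Lemma \ref{coef}(a), $\|\tilde\bff\|_i\lesssim|S|_i$ for $i\le2$.

\subsection{Tangential estimates}
\begin{prop}\label{tan}
A solution of \eqref{lin} with $\bar\bu\cdot n=0$ on $\p\Om$ satisfies
\[
\|\UU(t)\|_0\lesssim\|(\UU,\be)(0)\|_0+\int_0^t\big(\|\UU\|_0+|S|_0\big)\dtau .
\]
\end{prop}
\begin{proof}
Multiply the equations for $\bu,\bc,\by$ by $\bu,\bc,\gamma p\by$, and add. By \eqref{good}, the singular terms combine into
\[
\eps^{-1}\big(\bu\cdot\nabla\bq+(\Bh\cdot\bc+\gamma\delta p\by)\dv\bu\big)=\eps^{-1}\dv(\bq\bu),
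\]
whose integral vanishes. The terms containing $L$ combine into $-L(\bu\cdot\bc)$, whose integral vanishes by \eqref{IBP}. The functions $\dv u$, $D_t\rho=-\rho\dv u$ and $D_tp=-\gamma p\dv u$ are bounded. Hence
\[
\frac{\mathrm d}{\mathrm dt}\int_\Om\big(\rho|\bu|^2+|\bc|^2+\gamma p\by^2\big)\dV\lesssim\|(\bu,\bc,\by)\|_0\big(\|(\bu,\bc,\by)\|_0+|S|_0\big).
\]
We return to $\bb$ by using $\|\be(t)\|_0\lesssim\|\be(0)\|_0+\int_0^t|S|_0\dtau$, which follows from \eqref{IBP}.
\end{proof}

\subsection{Vorticity analysis}
Let $\mathcal C\UU:=(\cu\bar\bu,\ \cu\bar\bb,\ \cnab\bu_3,\ \cnab\by)$. The next estimate requires no boundary condition on $\UU$.

\begin{prop}\label{vort}
A solution of \eqref{lin} satisfies
\[
\|\mathcal C\UU(t)\|_0\lesssim\|(\UU,\be)(0)\|_2+\sqrt\eps\,\|(\UU,\be)(t)\|_2+\int_0^t\big(\|\UU\|_2+|S|_2\big)\dtau .
\]
\end{prop}
\begin{proof}
We call a function \emph{controlled} if its $L^2$ norm is $\lesssim\|\UU\|_2+|S|_2$. The functions $\bu,\bc,\by,\bq,\tilde\bff$ and their first spatial derivatives are controlled.

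\emph{Step 1: The Alfv\'en system.} Let
\[
\omega:=\Bh\cdot(\nabla\times\bu),\qquad J:=\Bh\cdot(\nabla\times\bc).
\]
Apply $\Bh\cdot\nabla\times$ to the equations for $\bu$ and $\bc$. The commutators $[\nabla_i,Y]$ are first-order spatial operators with bounded coefficients, and $Y\Bh$ is bounded. Three further terms appear.

First, $\nabla\rho\times D_t\bu=\rho\nabla r\times\eps D_t\bu$ is controlled by Lemma \ref{coef}(a) and (d). Second, the only nonzero commutator among the $\nabla_i$ is $[\nabla_1,\nabla_3]=-\eps^2h^{-2}\p_z$, so $\eps^{-1}\nabla\times\nabla\bq$ is controlled. Third,
\[
\eps^{-1}\Bh\cdot\nabla\times(\Bh\dv\bu)=\eps^{-1}\Bh\cdot(\nabla\dv\bu\times\Bh)+\eps^{-1}(\Bh\cdot\nabla\times\Bh)\dv\bu .
\]
The first term on the right vanishes. The second is controlled, since $|\nabla\times\Bh|\lesssim\eps$.

Thus $\rho D_t\omega-LJ$ and $D_tJ-L\omega$ are controlled. Multiply them by $\omega$ and $J$, and use \eqref{IBP}. This gives
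\begin{equation}\label{Alfven}
\|(\omega,J)(t)\|_0\lesssim\|(\omega,J)(0)\|_0+\int_0^t\big(\|\UU\|_2+|S|_2\big)\dtau .
\end{equation}

\emph{Step 2: The slow-wave system.} Let
\[
\Lambda:=|\Bh|^2+\gamma\beta p,\qquad w:=\Bh\cdot\bu,\qquad\sigma:=\by-\delta\bq/\Lambda .
\]
Take the scalar product of the equation for $\bu$ with $\Bh$. We have $\eps^{-1}\Bh\cdot\nabla\bq=L\bq$, and by \eqref{good} the terms $\Bh\cdot L\bc$ cancel:
\[
\rho D_tw+\gamma\delta pL\by=\Bh\cdot\tilde\bff^u+\rho D_t\Bh\cdot\bu-L\Bh\cdot\bc-\gamma\delta(Lp)\by .
\]
Next, apply $D_t$ to the formula for $\bq$ in \eqref{good}. Insert the equation for $\bc$, and eliminate $\dv\bu$ by the equation for $\by$. This gives
\[
\delta D_t\bq=\Lambda D_t\by+\delta Lw-|\Bh|^2\tilde\bff^y+\delta\big(\Bh\cdot\tilde\bff^b-L\Bh\cdot\bu+D_t\Bh\cdot\bc+\gamma\delta(D_tp)\by\big).
\]
Substituting $\by=\sigma+\delta\bq/\Lambda$ in both identities, we arrive at
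\begin{equation}\label{slow}
D_tw+\frac{\gamma\delta p}{\rho}L\sigma=-\frac{\gamma p}{\rho\Lambda}\,\beta L\bq+R_1,\qquad D_t\sigma+\frac\delta\Lambda Lw=R_2 .
\end{equation}
Here $R_1,R_2$ are linear combinations of $\bu,\bc,\by,\tilde\bff$. Their coefficients are built from functions of type $\Phi$, $Y\Bh$ and $\delta Y\Phi$, so they are bounded in $W^{1,\infty}(\Om)$ by Lemma \ref{coef}(a).

\emph{Step 3: The exchange of derivatives.} Apply $\p_i$, $i=1,2$, to \eqref{slow}. The commutators and $\p_iR_1,\p_iR_2$ are controlled. The only remaining source is a bounded multiple of $\beta L\p_i\bq$. The equation for $\bu_i$ gives
\begin{equation}\label{trade}
\beta L\p_i\bq=\lam\,\eps L\big(\eps\tilde\bff^u_i-\rho\,\eps D_t\bu_i+\eps L\bc_i\big).
\end{equation}
Since $\lam\le1$, two applications of Lemma \ref{coef}(a) show that \eqref{trade} is controlled.

Multiply the two differentiated equations by $\rho(\gamma p)^{-1}\p_iw$ and $\Lambda\p_i\sigma$. The terms containing $L$ combine into $\delta L(\p_iw\,\p_i\sigma)$, whose integral vanishes. The functions $D_t(\rho/p)$ and $D_t\Lambda$ are bounded. So \eqref{Alfven} also holds with $(\cnab w,\cnab\sigma)$ in place of $(\omega,J)$.

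Finally, $\Bh-e_3$ is of size $\eps$ in $W^{1,\infty}$, and $\delta\le\sqrt\eps$. Therefore
\[
\|(\omega,J,\cnab w,\cnab\sigma)-\mathcal C\UU\|_0\lesssim\sqrt\eps\,\|(\UU,\be)\|_2 ,
\]
which completes the proof.
\end{proof}

\subsection{Div-curl analysis and the proof of Proposition \ref{uniform}}
Put
\[
I_k(t):=1+\sqrt\eps\,N_k(t)+\int_0^t\RR_k\dtau .
\]
Apply Proposition \ref{tan} to the tangential words of weight at most $k$, and Proposition \ref{vort} to all words of weight at most $k-2$. By Lemma \ref{diff}, \eqref{entropy} and \eqref{N0},
\begin{equation}\label{summary}
\sum_{\substack{\len\TT\le k\\ \TT\text{ tangential}}}\|\TT(u',b',y)\|_0+\sum_{\len\TT\le k-2}\|\mathcal C\,\TT(u',b',y)\|_0+\|(s',\theta')\|_k\lesssim I_k .
\end{equation}
We claim that
\begin{equation}\label{induct}
N_j\lesssim I_k+N_{j-1}\qquad(0\le j\le k).
\end{equation}
By Lemma \ref{calc}(d), it suffices to consider words $\p_1^{\alpha_1}\p_2^{\alpha_2}\TT_0$, where $\TT_0$ is tangential and $2m+\len{\TT_0}\le j$ with $m:=\alpha_1+\alpha_2$. The case $m=0$, and the components $u_3',y,s',\theta'$, are covered by \eqref{summary}. Let $m\ge1$.

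The fields $\TT_0\bar u'$ and $\TT_0\bar b'$ are tangent to $\p\DD$. We apply Lemma \ref{hodge} to them for each $z$, and integrate in $z$. Their curls and $L^2$ norms are bounded by \eqref{summary}. By \eqref{Lie}, their divergences are bounded in $L^2_zH^{m-1}(\DD)$ by a constant times
\[
\|(\cnab\cdot\bar u',\ \cnab\cdot\bar b')\|_{j-2}+\eps N_j\lesssim\|(\dv u',\dv b')\|_{j-2}+\eps N_j\lesssim1+N_{j-1}+\eps N_j .
\]
In the last step we used \eqref{fast} and \eqref{error}.

For the remaining component $b_3'$, we solve \eqref{Xq} with $X=\p_1,\p_2$ for $Xb_3'$, and use \eqref{fast} again:
\[
\|\cnab b_3'\|_{j-2}\lesssim\|\cnab q'\|_{j-2}+\|s'\|_j+\sqrt\eps\,N_j\lesssim I_k+N_{j-1}.
\]
This proves \eqref{induct}. Induction on $j$ gives $N_k\lesssim I_k$. For small $\eps$ we absorb the term $\sqrt\eps N_k$, and conclude that
\begin{equation}\label{final}
N_k(t)\lesssim1+\int_0^t\RR_k\dtau,\qquad k=M-2,\ M-1,\ M .
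\end{equation}

For $k=M-2$, this inequality is linear, so Gr\"onwall's inequality bounds $N_{M-2}$ on $[0,T_1]$. Then $\RR_{M-1}\lesssim1+N_{M-1}$, and \eqref{final} bounds $N_{M-1}$. Then $\RR_M\lesssim1+N_M$, and \eqref{final} bounds $N_M$. None of these bounds depends on $\eps$, $\beta$ or $T_1\le T$. Proposition \ref{uniform} is proved.\qed

\section{Well-posedness and the reduced MHD limit}
\subsection{Proof of Theorem \ref{main}}
Choose $\eps_0$ so small that Proposition \ref{uniform} applies, and that $\eps_0^{-1/2}$ exceeds twice $C_*$ and twice the bound in \eqref{N0}. The function $N_M$ is continuous. So \eqref{boot} holds near $t=0$, and Proposition \ref{uniform} shows that it persists on $[0,T]\cap[0,T^*)$, with $N_M\le C_*$.

On this interval, $\|V\|_M$ is bounded and $\rho,s$ are bounded away from zero. Proposition \ref{LWP} gives $T^*>T$ and uniqueness. Estimate \eqref{rate} follows from \eqref{W}, from $(u^a,b^a,s^a)=(u^0,b^0,s^0)+O(\eps)$, and from $\|\ell\|_M=\eps\|r\|_M\lesssim\eps$.\qed

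\subsection{Proof of Theorem \ref{main2}}
Part (a) is proved in Appendix \ref{sect data}. For part (b), we use the third component of the second equation in \eqref{error}. Since $N_M\le C_*$, it shows that
\[
\dv u'+\p_t\big(\eps b_3'/\Bh_3\big)
\]
is of size $\eps$ in $L^\infty$. Hence $\dv u'$, and with it $\cnab\cdot\bar u'$, tends to zero in the sense of distributions on $(0,T)\times\Om$. Consequently
\[
\eps^{-1}\cnab\cdot(\bar u-\bar u^0)=\TL\eta+\cnab\cdot\bar u'\longrightarrow\bar b^0\cdot\cnab u_3^0+u_1^0
\]
in the same sense. If the limit is not zero, no subsequence of $\eps^{-1}(\bar u-\bar u^0)$ can tend to zero in $L^2$.\qed

\appendix
\section{Preliminary lemmas about Sobolev inequalities}
\begin{lem}\label{calc}
The following estimates hold uniformly in $\eps\in(0,1]$.
\begin{enumerate}
\item[(a)] $\|f\|_{L^\infty}\lesssim\|f\|_4$. If $K\ge7$ and $\len{\TT_1}+\len{\TT_2}\le j\le K$, then $\|\TT_1f\,\TT_2g\|_0\lesssim\|f\|_K\|g\|_j$. Hence $\|fg\|_j\lesssim\|f\|_K\|g\|_j$, and a smooth function of $f$ is bounded in $\|\cdot\|_K$ in terms of $\|f\|_K$.
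\item[(b)] If $K\ge9$ and $j\le K$, then $\|fg\|_j\lesssim\|f\|_{L^\infty}\|g\|_j+\|f\|_K\|g\|_{j-1}$.
\item[(c)] Let $a=(a_1,a_2)$ satisfy $a\cdot n=0$ on $\p\Om$, and let $M\ge12$, $1\le j\le M$. Then
\[
\|\eps a\cdot\cnab f\|_{j-1}\lesssim\|a\|_6\min\{\|f\|_j,\eps\|f\|_{j+1}\}+\eps\|a\|_{M-1}\|f\|_j .
\]
\item[(d)] Permuting the letters of $\TT$ changes $\TT f$ by at most $C\eps\|f\|_{\len\TT}$ in $L^2$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The first bound is the embedding $H^2(\Om)\subset L^\infty(\Om)$. If $\len{\TT_1}\le K-4$, estimate $\TT_1f$ in $L^\infty$. Otherwise $\len{\TT_1}\ge4$, so $\len{\TT_2}+4\le j$, and we estimate $\TT_2g$ in $L^\infty$. The product rule follows from Leibniz' formula. In the chain rule, at most one factor has weight greater than $K-4$, and the others are estimated in $L^\infty$.

(b) In Leibniz' formula, separate the term with no letter on $f$. In every other term, some letter $X$ acts on $f$ first. Apply (a) to $Xf$, with $K-\len X$ and $j-\len X$ in place of $K$ and $j$.

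(c) Near the boundary, $a\cdot\cnab=(a\cdot\cnab^\perp d)Z_2+(a\cdot\cnab d)\,\cnab d\cdot\cnab$, and $|a\cdot\cnab d|\lesssim d\,\|a\|_{W^{1,\infty}}$. Away from the boundary, $d$ is bounded below. Thus
\[
|a\cdot\cnab g|\lesssim\|a\|_6\sum_{i=2}^4|Z_ig|\quad\text{in }\Om .
\]
For $\len\TT\le j-1$, this bounds $\eps a\cdot\cnab\TT f$ by the first term on the right of (c). The commutator $[\TT,a\cdot\cnab]f$ consists of $a\cdot[\TT,\cnab]f$ and of terms $\TT_1a\cdot\TT_2\cnab f$ with $\TT_1$ not empty. The former involves only words of weight at most $j$ acting on $f$. The latter are $\lesssim\|a\|_{M-1}\|\cnab f\|_{j-2}$, as in (b).

(d) The commutator of two letters is $\eps$ times a combination of $\p_1,\p_2$ with smooth bounded coefficients. Its weight is $2$, which does not exceed the total weight of the two letters.
\end{proof}

\begin{lem}[Div-curl estimate, \cite{BB}]\label{hodge}
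If $m\ge1$ and $v\cdot n=0$ on $\p\DD$, then
\[
\|v\|_{H^m(\DD)}\lesssim\|\cnab\cdot v\|_{H^{m-1}(\DD)}+\|\cu v\|_{H^{m-1}(\DD)}+\|v\|_{L^2(\DD)}.
\]
\end{lem}

\section{Construction of initial data satisfying the compatibility conditions}\label{sect data}
We prove Theorem \ref{main2}(a). All functions are evaluated at $t=0$.

\subsection{The constraints on the magnetic field}
Since $\int_\DD b_3^a\,\mathrm dx=0$ for all $z$, there is a unique $\chi$ with mean zero such that $\TL\chi=-\p_zb_3^a$ in $\DD$ and $\p_n\chi=0$ on $\p\DD$. For functions $\zeta,\varsigma$ to be chosen, set
\[
b_0:=\big(h^{-1}(\bar b^0+\eps\cnab\chi),\ b_3^a\big),\qquad\rho_0:=e^{\eps r^0},\qquad u_0:=u^a+\eps^2(\zeta\cnab d,\ 0),\qquad s_0:=s^0+\eps^2\lam^{-1}\varsigma .
\]
Then $\dv b_0=0$ and $\bar b_0\cdot n=0$. Suppose that $\zeta,\varsigma$ are bounded in $C^\infty(\overline\Om)$ uniformly in $\eps,\beta$. Since $\eps/\lam\le1$, condition \eqref{data} then holds with some $A'$. It remains to choose $\zeta,\varsigma$ so that the conditions on $\p_t^j\bar u$ in \eqref{comp} hold.

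\subsection{The higher-order compatibility conditions}
Let $v:=\bar u'/\eps$ and $\pi:=q'/\eps$. By \eqref{q}, their initial values are
\[
v=\zeta\cnab d,\qquad\pi=\rho_0^\gamma\varsigma+\frac{|\bar b_0|^2-|\bar b^0|^2}{2\eps},
\]
and the last term is $O(1)$ and independent of $\zeta,\varsigma$. By \eqref{error}, and by \eqref{Xq} with $X=D_t$,
\begin{equation}\label{acoustic}
\eps D_tv+\rho^{-1}\cnab\pi=\rho^{-1}L\bar b'+\sss,\qquad\eps D_t\pi+\Lambda\cnab\cdot v=\Bh\cdot Lu'-\Lambda h^{-1}\p_zu_3'+\sss .
\end{equation}
The unknown $\theta'$ does not occur in these equations, or in those for $u',b',y,s'$. Since $\bar u^a\cdot n=0$ for all $t$, the required conditions are
\begin{equation}\label{comp2}
(\eps\p_t)^jv\cdot n=0\quad\text{on }\p\Om,\qquad0\le j\le M-1 .
\end{equation}
Recall that $\eps\p_tW$ is a sum of terms $\Phi\,\p W$ and $\sss$. Together with \eqref{acoustic}, this shows that the left side of \eqref{comp2} is a smooth function of the derivatives of $\zeta,\varsigma$ of order at most $j$, with bounds uniform in $\eps,\beta$.

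Near the boundary we extend $n$ as $-\cnab d$. The \emph{normal order} of an expression on $\p\Om$ is the largest number of normal derivatives falling on $\zeta$ or $\varsigma$. We take $\zeta=\varsigma=0$ on $\p\Om$, which settles the case $j=0$.

The fields $u\cdot\nabla$, $L$ and $\p_z$ are then tangent to $\p\Om$, so they do not raise the normal order. Apply $\p_n^i(\eps\p_t)^{j-1}$ to \eqref{acoustic}. The right sides and the transport terms have normal order less than $i+j$. The same is true of the terms in which a derivative falls on $\rho^{-1}$ or $\Lambda$. Thus, modulo terms of lower normal order, each application of $\eps\p_t$ replaces $(v\cdot n,\pi)$ by $-(\rho^{-1}\p_n\pi,\ \Lambda\p_n(v\cdot n))$. By induction, on $\p\Om$ and modulo terms of normal order less than $j$,
\[
(\eps\p_t)^jv\cdot n\equiv
\begin{cases}
-(\Lambda/\rho)^{j/2}\,\p_n^j\zeta,&j\text{ even},\\
-\rho^{\gamma-1}(\Lambda/\rho)^{(j-1)/2}\,\p_n^j\varsigma,&j\text{ odd}.
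\end{cases}
\]
The coefficients are bounded away from zero and, on $\p\Om$, do not depend on $\zeta,\varsigma$.

We set the odd normal derivatives of $\zeta$ and the even normal derivatives of $\varsigma$ equal to zero on $\p\Om$. For $j=1,\dots,M-1$ in turn, \eqref{comp2} then determines the remaining $j$-th normal derivative in terms of the preceding ones and their tangential derivatives. Each of these boundary values is bounded in $C^\infty(\p\Om)$ uniformly in $\eps,\beta$. Finally, let $\zeta$ and $\varsigma$ be the corresponding Taylor polynomials in $d$, multiplied by a fixed cutoff equal to one near $\p\Om$. These functions have all the required properties.\qed

\end{document}
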